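\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}

\begin{document}
\title[Short proofs for gradient-dependent absorption]{Boundary measures and boundary singularities for gradient-dependent absorption: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marcus and Nguyen found a sharp dichotomy for $-\Delta u+u^p|\nabla u|^q=0$ and $-\Delta u+u^p+|\nabla u|^q=0$ in a bounded $C^2$ domain. Depending on $p$ and $q$, either every positive finite boundary measure is the trace of a solution, or isolated boundary singularities are removable. We prove this theorem, for the whole range of exponents, from pointwise bounds on the Green function and two explicit barriers. We also give a short proof of their classification of isolated singularities. For the first equation with $0<q<1$, the uniqueness assertions in that classification are false in general, as we show in Appendix A.
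\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded $C^2$ domain and $\rho(x)=\operatorname{dist}(x,\partial\Omega)$. This paper deals with nonnegative solutions of
\begin{equation}\label{eq}
-\Delta u+H\circ u=0\quad\text{in }\Omega,\qquad H\circ u:=H(u,\nabla u).
\end{equation}

For $H=u^p$, Gmira and V\'eron \cite{GV} showed that $p_c=\frac{N+1}{N-1}$ separates solvability for all boundary measures from removability of boundary points. For $H=|\nabla u|^q$, Nguyen and V\'eron \cite{NV} found the threshold $q_c=\frac{N+1}{N}$. Marcus and Nguyen \cite{MN} obtained the sharp condition for
\begin{align}
H(t,\xi)&=t^p|\xi|^q &&(p\ge0,\ 0\le q\le2,\ p+q>1),\label{multi}\\
H(t,\xi)&=t^p+|\xi|^q &&(p\ge1,\ 1\le q\le 2),\label{add}
\end{align}
and described the isolated singularities. There are related results for the $p$-Laplacian \cite{BGV} and for Hardy potentials \cite{GN1,GN2}. Our purpose is to simplify the proof of the main result of \cite{MN}, which is the dichotomy formed by Theorems A and D below, and of the accompanying classification. References to \cite{MN} are to its arXiv version.

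We treat both models at once by taking a finite sum
\[
H(t,\xi)=\sum_i a_it^{p_i}|\xi|^{q_i},\qquad a_i>0,\quad p_i\ge0,\quad 0\le q_i\le2,\quad m_i:=p_i+q_i\ge1 .
\]
With the convention that $\beta_i=\infty$ if $m_i=1$, put
\[
\beta_i=\frac{2-q_i}{m_i-1},\qquad \beta=\min_i\beta_i,\qquad \kappa_i=N+1-(N-1)p_i-Nq_i .
\]
Then $\beta>N-1$ if and only if every $\kappa_i$ is positive. This means $N(p+q-1)<p+1$ for \eqref{multi}, and $\max\{p,\frac q{2-q}\}<p_c$ for \eqref{add}. These are the conditions of \cite{MN}.

\begin{defn}
A \emph{solution} is a nonnegative $u\in W^{1,1}_{loc}(\Omega)$ with $H\circ u\in L^1_{loc}(\Omega)$ that satisfies \eqref{eq} in distributions. It is \emph{moderate} if $H\circ u\in L^1_\rho:=L^1(\Omega;\rho\,dx)$. It has \emph{trace} $\mu$ if $u\,dS|_{\partial D_n}$ converges weakly to $\mu$ for every uniform $C^2$ exhaustion $\{D_n\}$ of $\Omega$.
\end{defn}

\begin{thm}[{\cite[Theorem A]{MN}}]
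Let $\beta>N-1$. Every positive finite measure $\mu$ on $\partial\Omega$ is the trace of a solution. If solutions $u_n$ have traces $\mu_n$ converging weakly to $\mu$, then along a subsequence $u_n\to u$ in $L^1(\Omega)$ and $H\circ u_n\to H\circ u$ in $L^1_\rho$, where $u$ is a solution with trace $\mu$.
\end{thm}

Assume that $0\in\partial\Omega$ and that $e=(0,\dots,0,1)$ is the inner normal there. Let $P$ be the Poisson kernel with pole at $0$. Denote by $\U$ the set of solutions in $C^2(\Omega)\cap C(\overline\Omega\setminus\{0\})$ that vanish on $\partial\Omega\setminus\{0\}$. Its non-moderate elements are called \emph{strongly singular}. For uniqueness we shall need $H$ to be locally Lipschitz in $\xi$:
\begin{equation}\label{Lip}
\text{no $q_i$ lies in the interval }(0,1).
\end{equation}
This always holds for \eqref{add}.

\begin{thm}[{cf.\ \cite[Theorem C]{MN}}]
Let $\beta>N-1$ and $0<k<\infty$. Every solution $u$ with trace $k\delta_0$ belongs to $\U$, and
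\[
\lim_{x\to0}u(x)/P(x)=k,\qquad dP<u<kP\ \text{ in }\Omega\text{ for some }d>0 .
\]
There is a smallest such solution $u_k$, and it increases with $k$. Under \eqref{Lip} it is the only one.
\end{thm}

\begin{thm}[{cf.\ \cite[Theorems D and E]{MN}}]
Let $N-1<\beta<\infty$.

(i) On the hemisphere $S_+=S^{N-1}\cap\{x_N>0\}$, the equation
\begin{equation}\label{sphere}
-\Delta'\omega-\beta(\beta+2-N)\omega+\sum_{\beta_i=\beta}a_i\omega^{p_i}\big(\beta^2\omega^2+|\nabla'\omega|^2\big)^{q_i/2}=0
\end{equation}
has exactly one positive solution $\omega\in C^2(S_+)\cap C(\overline{S_+})$ vanishing on $\partial S_+$.

(ii) Every strongly singular solution satisfies $r^\beta u(r\sigma)\to\omega(\sigma)$ as $r\to0$, locally uniformly in $S_+$.

(iii) The function $u_\infty=\lim_{k\to\infty}u_k$ is the smallest strongly singular solution. Under \eqref{Lip} it is the only one.
\end{thm}

\begin{thm}[{\cite[Theorem F]{MN}}]
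Let $\beta\le N-1$. Then $\U=\{0\}$, and no solution has trace $k\delta_0$ with $k>0$.
\end{thm}

\noindent\emph{Remark.} For \eqref{multi}, parts (i) and (ii) of Theorem C are stated in \cite{MN} only for $p\ge1$. On the other hand, uniqueness of the singular solutions is asserted there without \eqref{Lip}. The argument uses a comparison principle whose hypothesis fails for $0<q<1$, and Theorem \ref{counter} shows that the conclusion can fail too. Theorems B and G of \cite{MN}, which are further results on \eqref{add}, are not treated here, nor are unbounded domains.
\medskip

In \cite{MN}, existence is proved by smoothing the data, solving by the method of sub- and supersolutions, and passing to the limit with weak $L^p$ estimates. The later proof in \cite{GN1} also uses approximate problems and weak $L^p$ estimates. We apply a fixed point theorem once, directly to the problem with measure data.

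The saving is greater for the other theorems. Removability is divided in \cite{MN} into the supercritical case, the critical case and the case $q=2$. The critical case uses boundary regularity, a maximal solution in the half-space, the problem on the hemisphere and the earlier theorems for pure powers. Here one application of Fatou's lemma settles all cases, with no nonlinear regularity theory. In the classification, Proposition \ref{rigid} gives existence, uniqueness and self-similarity of the blow-up limit together. It replaces the separate solution of \eqref{sphere}, the construction of maximal solutions, and the analysis of an equation on a cylinder. We also avoid the boundary Harnack inequality used in \cite{BGV}.

Several ingredients are borrowed. The barrier in Lemma \ref{upper}(i) and the choice of exponents in Section 3 are as in \cite{NV,MN}. The kernel $K$ below is a form of Martin's kernel, and compactness of the Green and Poisson operators is well known \cite{BV,MV}; we prove the version we need. Rescaling at the singular point is standard since \cite{GV}. Touching a solution by a multiple of another is used in \cite{MN} on the sphere, and doing so over a compact invariant family is in the spirit of the sliding method \cite{BN}. The difficulty that critical points cause for comparison when $q<1$ is known from interior singularities \cite{CC}.

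Section 2 contains the linear facts and the barriers. Theorem A is proved in Section 3, Theorems B and C in Section 4, and Theorem D in Section 5. Sections 3 and 5 depend only on Section 2. The counterexample is in Appendix A.

\section{Preliminaries}

Let $G$ be the Green function of $\Omega$, and let $\GG$ and $\PP$ be the Green and Poisson operators. We use three classical facts about the Laplacian. See \cite[Chapter 1]{MV} for the first two and \cite{Wi,BV,CZ} for the third.

\smallskip
(L1) Let $u\ge0$ and $\Delta u=f$, with $0\le f\in L^1_{loc}$. Then $u$ has a harmonic majorant if and only if $f\in L^1_\rho$, and if and only if $u$ has a trace. The trace is the measure $\mu\ge0$ for which $u=\PP[\mu]-\GG[f]$.

(L2) If $u=\PP[\mu]-\GG[f]$ with $\mu\ge0$ and $f\in L^1_\rho$, and $f=0$ a.e.\ on $\{u\le0\}$, then $u\ge0$. This is a case of the Kato--Brezis inequality.

(L3) We have $\GG[1]\ge c\rho$ and $c\rho|x|^{-N}\le P\le C\rho|x|^{-N}$. With $d=|x-y|$,
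\[
G(x,y)\le Cd^{1-N}\min\{d(1+|\log d|),\rho(y)\},\qquad |\nabla_xG(x,y)|\le Cd^{-N}\min\{d,\rho(y)\}.
\]

Put $K(x,y)=G(x,y)/\rho(y)$ for $y\in\Omega$, and let $K(\cdot,y)$ be the Poisson kernel for $y\in\partial\Omega$. Since $G(x,\cdot)$ is $C^1$ up to the boundary, $K(x,\cdot)$ is continuous on $\overline\Omega\setminus\{x\}$. From (L3) and $\rho(x)\le\rho(y)+d$ we get
\begin{equation}\label{K}
\begin{aligned}
K&\le Cd^{1-N}, &\qquad \rho(x)K&\le Cd^{2-N}(1+|\log d|),\\
|\nabla_xK|&\le Cd^{-N}, & \rho(x)|\nabla_xK|&\le Cd^{1-N}.
\end{aligned}
\end{equation}

Fix $R\le\frac12$ with $B_R(Re)\subset\Omega$ and $B_R(-Re)\cap\Omega=\emptyset$. The function $P$ lies between the Poisson kernel of the first ball and that of the exterior of the second. Hence, as $r\to0$,
\begin{equation}\label{P0}
r^{N-1}P(rx)\to P_0(x):=c_Nx_N|x|^{-N}
\end{equation}
locally uniformly in $\R^N_+$. By harmonicity the gradients converge as well.

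\begin{lemma}\label{comp}
Let $D$ be open and bounded, and let $z,w\in C^2(D)$ be nonnegative, with
\[
\Delta z\ge H\circ z,\qquad \Delta w\le H\circ w,\qquad \limsup_{x\to\partial D}(z-w)\le0 .
\]
If one of the two differential inequalities is strict, or if \eqref{Lip} holds, then $z\le w$.
\end{lemma}

\begin{proof}
Otherwise $z-w$ attains a positive maximum on a compact subset $E$ of $D$. Near $E$ we have $\Delta(z-w)\ge H(z,\nabla z)-H(z,\nabla w)$. In the strict case this gives $\Delta(z-w)>0$ on $E$, which is absurd. Under \eqref{Lip} it gives $\Delta(z-w)\ge-C|\nabla(z-w)|$ near $E$. Then $E$ is open by the strong maximum principle, which is again absurd.
\end{proof}

For $u\in\U$ put $M(r)=\max\{u(x):x\in\overline\Omega,\ |x|=r\}$.

\begin{lemma}\label{upper}
Let $u\in\U$.

(i) If $0<\gamma<\infty$ and $\gamma\ge\beta$, then $u\le\Lambda|x|^{-\gamma}$, with $\Lambda$ independent of $u$.

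(ii) If $\liminf_{r\to0}r^{N-1}M(r)<\infty$, then $u$ is moderate and has trace $k\delta_0$ for some $k\ge0$.
\end{lemma}

\begin{proof}
(i) Choose $i$ with $\beta_i=\beta$. Then $m_i>1$ and $\gamma p_i+(\gamma+1)q_i\ge\gamma+2$. In $\Omega\setminus\overline B_r$ put $s=|x|-r$ and $w=\Lambda s^{-\gamma}$. Since $s\le\operatorname{diam}\Omega$, for large $\Lambda$ independent of $r$ we have
\[
\Delta w\le\Lambda\gamma(\gamma+1)s^{-\gamma-2}<a_i\Lambda^{m_i}\gamma^{q_i}s^{-\gamma p_i-(\gamma+1)q_i}\le H\circ w .
\]
Lemma \ref{comp} gives $u\le w$. Now let $r\to0$.

(ii) For $0\le r<R$ the function
\[
h_r(x)=\frac{|x+Re|^2-(R-r)^2}{|x+re|^N}
\]
is a multiple of a Poisson kernel of the exterior of $B_{R-r}(-Re)$, so it is harmonic in $\Omega$. Its numerator is at least $Rr$ in $\overline\Omega$. Thus for $r>0$ we have $h_r>0$ in $\overline\Omega$ and $h_r\ge2^{-N}Rr^{1-N}$ on $\overline\Omega\cap\partial B_r$. As $u$ is subharmonic, $u\le Ch_r$ in $\Omega\setminus B_r$ along a sequence $r\to0$. Hence $u\le Ch_0$, and (L1) applies. The trace is supported at $0$ because $u$ vanishes continuously on the rest of $\partial\Omega$.
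\end{proof}

Let $Q=B_{1/2}(e)$. For small $r$ we have $rQ\subset\Omega$ and $\rho\ge r/4$ on $rQ$.

\begin{lemma}\label{tangent}
If $u=kP-\GG[f]$ with $f\in L^1_\rho$, then $r^{N-1}u(r\,\cdot)\to kP_0$ in $W^{1,1}(Q)$ as $r\to0$.
\end{lemma}

\begin{proof}
By \eqref{K}, the $W^{1,1}(Q)$ norm of $r^{N-1}K(r\,\cdot,y)$ is
\[
J_r(y)=\frac1r\int_{rQ}\big(K+r|\nabla_xK|\big)\,dx\le\frac Cr\int_{rQ}|x-y|^{1-N}dx .
\]
This is bounded uniformly in $r$ and $y$, and it tends to $0$ for each $y\in\Omega$. The norm of $r^{N-1}\GG[f](r\,\cdot)$ is at most $\int_\Omega J_r|f|\rho\,dy$, which tends to $0$ by dominated convergence. Now use \eqref{P0}.
\end{proof}

\section{Boundary value problem with measures}

Let $\beta>N-1$, that is, $p_i/p_c+q_i/q_c<1$ for all $i$. Fix $\bar p\in(1,p_c)$ and $\bar q\in(1,q_c)$ with $p_i/\bar p+q_i/\bar q\le1$ for all $i$. Young's inequality gives
\begin{equation}\label{young}
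H(t,\xi)\le C(1+t^{\bar p}+|\xi|^{\bar q}).
\end{equation}
Let $X$ be the Banach space of functions $u\in W^{1,1}_{loc}(\Omega)$ with finite norm
\[
\|u\|_X=\|u\|_{L^1}+\|u\|_{L^{\bar p}_\rho}+\|\nabla u\|_{L^{\bar q}_\rho}.
\]
The map $u\mapsto u_+$ is continuous on $X$, since $\nabla u=0$ a.e.\ on $\{u=0\}$. By \eqref{young} and dominated convergence, $u\mapsto H\circ u_+$ is continuous from $X$ to $L^1_\rho$ and bounded on bounded sets.

For a finite signed measure $\nu$ on $\overline\Omega$ put $\KK[\nu]=\int K(\cdot,y)\,d\nu(y)$. Thus $\PP[\mu]-\GG[f]=\KK[\mu-\rho f\,dx]$.

\begin{lemma}\label{compact}
$\KK$ is a compact operator from the finite measures on $\overline\Omega$ to $X$.
\end{lemma}

\begin{proof}
By \eqref{K}, there is $s<N$ such that
\[
K+\rho(x)K^{\bar p}+\rho(x)|\nabla_xK|^{\bar q}\le C\big(d^{1-N}+d^{1-(N-1)\bar p}(1+|\log d|)+d^{1-N\bar q}\big)\le Cd^{-s}.
\]
So the left side is equi-integrable in $x$ as $y$ ranges over $\overline\Omega$. If $y_n\to y$, then $K(\cdot,y_n)\to K(\cdot,y)$ pointwise off $y$, and the gradients converge too, by harmonicity. By Vitali's theorem, $y\mapsto K(\cdot,y)$ is continuous from $\overline\Omega$ to $X$. Hence the closed convex hull of $\{\pm K(\cdot,y):y\in\overline\Omega\}$ is compact. It contains $\KK[\nu]$ whenever $\|\nu\|\le1$.
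\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $u=\PP[\mu]-\GG[f]$ with $u,\mu,f\ge0$. Integrating $\GG[f]\le\PP[\mu]$ over $\Omega$ and using $\GG[1]\ge c\rho$, we find
\begin{equation}\label{apriori}
\|f\|_{L^1_\rho}\le C\|\mu\|,\qquad\text{and hence}\qquad\|u\|_X\le C\|\mu\|.
\end{equation}

By Lemma \ref{compact}, the map $S(u)=\PP[\mu]-\GG[H\circ u_+]$ is continuous and compact on $X$. Let $u=\tau S(u)$ with $0\le\tau\le1$. Since $H\circ u_+=0$ a.e.\ on $\{u\le0\}$, (L2) gives $u\ge0$. Then \eqref{apriori} bounds $\|u\|_X$ independently of $\tau$. By the Leray--Schauder theorem \cite[Theorem 11.3]{GT}, $S$ has a fixed point. It is a solution with trace $\mu$.

Next let $u_n=\PP[\mu_n]-\GG[H\circ u_n]$, with $\mu_n\to\mu$ weakly. By \eqref{apriori} and Lemma \ref{compact}, a subsequence converges in $X$ to some $u\ge0$. Then $H\circ u_n\to H\circ u$ in $L^1_\rho$, and $\PP[\mu_n]\to\PP[\mu]$ pointwise. Therefore $u=\PP[\mu]-\GG[H\circ u]$.
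\end{proof}

\section{Isolated boundary singularities}

In this section $\beta>N-1$. Solutions are subharmonic, hence locally bounded. As $q_i<q_c$, the usual $W^{2,s}$ bootstrap and Schauder estimates show that they are $C^2$ in $\Omega$. We also use the classical estimate for equations with natural growth \cite[Chapter 4]{LU}, \cite{Li}.

\smallskip
(R) Let $D$ be a $C^2$ domain and $B$ a ball. Let $v\in C^2(D\cap B)\cap C(\overline D\cap B)$ vanish on $\partial D\cap B$, with $0\le v\le A$ and $0\le\Delta v\le A(1+|\nabla v|^2)$. Then $\|v\|_{C^{1,\alpha}(\overline D\cap\frac12B)}\le C$, where $\alpha>0$ and $C$ depend only on $N$, $A$, the radius of $B$ and the local $C^2$ character of $D$.
\smallskip

Since $m_i\ge1$, we have $H(t,\xi)\le C(t+|\xi|)$ on bounded sets. So the strong maximum principle and Hopf's lemma apply to nonnegative solutions. In particular, if $0\ne u\in\U$, then $u/\rho$ is continuous and positive on $\overline\Omega\setminus\{0\}$.

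Also, if $w$ is a supersolution then so is $\lambda w$ for $\lambda>1$. Letting $\lambda\downarrow1$, we see that for $D=\Omega$ and $w>0$ the boundary condition in Lemma \ref{comp} may be replaced by
\begin{equation}\label{ratio}
z=0\ \text{ on }\partial\Omega\setminus\{0\},\qquad\limsup_{x\to0}z/w\le1 .
\end{equation}

If $V$ is $C^1$ up to $\{x_N=0\}$ and vanishes there, we write $\widehat V$ for the continuous extension of $V/x_N$.

\begin{lemma}\label{blow}
Let $u\in\U$, $r_n\to0$, $M_n>0$ and $0\le\delta<1$. Suppose that the numbers $c_{i,n}=M_n^{m_i-1}r_n^{2-q_i}$ are bounded, and that the functions $v_n=u(r_n\cdot)/M_n$ are locally uniformly bounded in $\{|x|>\delta\}$. Then along a subsequence $c_{i,n}\to c_i$ and $v_n\to V$, where
\[
\Delta V=\sum_i c_ia_iV^{p_i}|\nabla V|^{q_i}\ \text{ in }\R^N_+\setminus\overline B_\delta,\qquad V=0\ \text{ on }\{x_N=0,\ |x|>\delta\}.
\]
Either $V\equiv0$ or $\widehat V>0$. If $x_n\in\Omega$, $|x_n|=r_n$ and $x_n/r_n\to\sigma$, then
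\begin{equation}\label{quot}
\frac{r_nu(x_n)}{M_n\rho(x_n)}\to\widehat V(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
The function $v_n$ solves the displayed equation in $\Omega/r_n$, with $c_{i,n}$ in place of $c_i$. Write $\partial\Omega$ near $0$ as $x_N=\phi(x')$. The maps $x\mapsto(x',x_N-\phi(r_nx')/r_n)$ flatten $\partial(\Omega/r_n)$ and tend to the identity in $C^2_{loc}$. By (R), in these coordinates a subsequence converges locally in $C^1$ up to the boundary. This gives the equation and \eqref{quot}. The alternative follows from the strong maximum principle and Hopf's lemma.
\end{proof}

\subsection{Weakly singular solutions}

\begin{proof}[Proof of Theorem B]
A solution $u$ with trace $k\delta_0$ satisfies $0\le u\le kP$, so it lies in $\U$. Given $x_n\to0$, apply Lemma \ref{blow} with $r_n=|x_n|$, $M_n=r_n^{1-N}$ and $\delta=0$. Here $c_{i,n}=r_n^{\kappa_i}\to0$, so $V$ is harmonic. By Lemma \ref{tangent}, $V=kP_0$ in $Q$, hence everywhere. Thus \eqref{quot} gives
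\begin{equation}\label{weak}
|x|^Nu(x)/\rho(x)\to kc_N\quad\text{as }x\to0 .
\end{equation}
The same argument applies to the harmonic function $P$, with $k=1$. So $u/P\to k$, and $u/P$ is continuous and positive on $\overline\Omega$. Also $u<kP$, since $H\circ u\not\equiv0$. Under \eqref{Lip}, uniqueness follows from Lemma \ref{comp} and \eqref{ratio}.

To find the smallest solution, let $z_\varepsilon$ be a solution with trace $k\delta_0$ for the nonlinearity $H+\varepsilon t$, which has the same $\beta$. Then $z_\varepsilon/P\to k$ at $0$, and $z_\varepsilon$ is a strict subsolution of \eqref{eq}. By \eqref{apriori} and Lemma \ref{compact}, along a sequence $\varepsilon\to0$ it converges in $X$ to a solution $u_k$ of \eqref{eq} with trace $k\delta_0$. Applying Lemma \ref{comp} and \eqref{ratio} to $z_\varepsilon$ and passing to the limit, we get
\begin{equation}\label{min}
u_k\le v\quad\text{for every }v\in\U\text{ with }\liminf_{x\to0}v/P\ge k .
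\end{equation}
This proves both minimality and monotonicity in $k$.
\end{proof}

\subsection{Strongly singular solutions}
Assume now that $N-1<\beta<\infty$. The first two lemmas give a lower bound of order $|x|^{-\beta}$.

\begin{lemma}\label{doubling}
If $u$ is strongly singular, then $\inf_{\Omega\cap\partial B_{r_n}}u/P\to\infty$ for some sequence $r_n\to0$.
\end{lemma}

\begin{proof}
By Lemma \ref{upper}, $r^{N-1}M(r)\to\infty$ and $M(r)\le\Lambda r^{-\beta}$. The latter bound forces $M(r_n/2)\le2^{\beta+1}M(r_n)$ along some sequence $r_n\to0$. By subharmonicity, $u\le M(r_n/2)$ outside $B_{r_n/2}$. So Lemma \ref{blow} applies with $M_n=M(r_n)$ and $\delta=\frac12$. The limit has maximum $1$ on $\overline{S_+}$, hence $\widehat V>0$. By \eqref{quot}, for large $n$ in the subsequence,
\[
u\ge cM(r_n)\rho/r_n\ge c'r_n^{N-1}M(r_n)P\quad\text{on }\Omega\cap\partial B_{r_n}.\qedhere
\]
\end{proof}

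Put $\theta=\beta/(N-1)>1$ and $h(x)=(2Rx_N-|x|^2)|x|^{-N}$. This is a multiple of the Poisson kernel of the ball $B_R(Re)=\{h>0\}$, so $h\le CP$ there.

\begin{lemma}\label{lower}
There are $c,T_0>0$ with the following property. If $T\ge T_0$, $u\in\U$, and $u\ge T^{\theta-1}h$ on $\Omega\cap\partial B_r$ for arbitrarily small $r$, then $u\ge cT^\theta$ on $\{h=2T\}$.
\end{lemma}

\begin{proof}
In $B_R(Re)$ we have $h\le|x|^{1-N}$ and $-x\cdot\nabla h=(N-1)h+|x|^{2-N}\ge h$. Hence $|\nabla h|\ge h^{N/(N-1)}$. Let $\varepsilon_i=\kappa_i/(N-1)$, and fix $\varepsilon\in(0,1)$ smaller than every $\varepsilon_i$. For $0<\eta\le1$ put
\[
z=k\big(h-T^\varepsilon h^{1-\varepsilon}\big),\qquad k=\eta T^{\theta-1}.
\]
In $\{h>T\}$ we have $0<z\le kh$, $|\nabla z|\le k|\nabla h|$ and $\Delta z=k\varepsilon(1-\varepsilon)T^\varepsilon h^{-1-\varepsilon}|\nabla h|^2$. Therefore
\[
\varepsilon(1-\varepsilon)\frac{z^{p_i}|\nabla z|^{q_i}}{\Delta z}\le k^{m_i-1}T^{-\varepsilon}h^{\varepsilon-\varepsilon_i}\le k^{m_i-1}T^{-\varepsilon_i}=\eta^{m_i-1}T^{\frac{\beta(m_i-1)-(2-q_i)}{N-1}} .
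\]
The last exponent is nonpositive, and it is negative if $m_i=1$. So we can fix $\eta$ small and $T_0$ large such that $\Delta z>H\circ z$ whenever $T\ge T_0$. Lemma \ref{comp} in $\{h>T\}\setminus\overline B_r$ gives $z\le u$ there, and we let $r\to0$. On $\{h=2T\}$ we have $z=\eta(2-2^{1-\varepsilon})T^\theta$.
\end{proof}

Since $h(te)=(2R-t)t^{1-N}$, the two lemmas show that every strongly singular solution satisfies
\begin{equation}\label{axis}
u(te)\ge c_0t^{-\beta}\quad\text{for }0<t<t_0,
\end{equation}
with $c_0,t_0>0$ independent of $u$.

Let $H_0$ be the sum of those terms of $H$ for which $\beta_i=\beta$. For $c>0$, let $\F_c$ be the set of nonnegative $U\in C^2(\R^N_+)\cap C(\overline{\R^N_+}\setminus\{0\})$ that vanish on $\partial\R^N_+\setminus\{0\}$ and satisfy
\[
\Delta U=H_0\circ U,\qquad U\le c^{-1}|x|^{-\beta},\qquad U(te)\ge ct^{-\beta}\ \text{ for all }t>0 .
\]
This set is invariant under the dilations $U\mapsto\ell^\beta U(\ell\,\cdot)$, and it grows as $c$ decreases.

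\begin{prop}\label{rigid}
The set $\F_c$ has at most one element.
\end{prop}

\begin{proof}
Suppose that $\F_c\neq\emptyset$. By (R) it is compact in $C^1_{loc}(\overline{\R^N_+}\setminus\{0\})$, and $\widehat U>0$ for each of its elements. Let $\lambda$ be the supremum of $\widehat V(x)/\widehat U(x)$ over all $U,V\in\F_c$ and $x\in\overline{\R^N_+}\setminus\{0\}$. By invariance we may restrict to $|x|=1$, so $\lambda$ is attained at some $(U,V,x_0)$. We must show that $\lambda\le1$.

The function $\lambda U-V$ is nonnegative, and it vanishes at $x_0$ together with its gradient. We claim that $\nabla V(x_0)\ne0$. If $x_0$ is on the boundary, this holds because $\widehat V>0$. If $x_0$ is interior, the definition of $\lambda$ gives
\[
\ell^\beta V(\ell x_0)\le\lambda U(x_0)=V(x_0)\quad\text{for all }\ell>0 .
\]
Differentiating at $\ell=1$, we get $x_0\cdot\nabla V(x_0)=-\beta V(x_0)\ne0$.

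Consequently both $V/U$ and $|\nabla V|/|\nabla U|$ tend to $\lambda$ at $x_0$. Every term of $H_0$ has degree $m_i>1$. So if $\lambda>1$, then
\[
\Delta(\lambda U-V)=\lambda H_0\circ U-H_0\circ V<0\quad\text{in }\R^N_+\text{ near }x_0 .
\]
This contradicts the minimum principle if $x_0$ is interior, and Hopf's lemma if it is not.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{upper}(i) and (R), the increasing limit $u_\infty$ belongs to $\U$. For each $T\ge T_0$, Lemma \ref{lower} applies to $u_k$ when $k$ is large. So $u_\infty$ satisfies \eqref{axis}. A moderate element of $\U$ is bounded by a multiple of $P$, hence $u_\infty$ is strongly singular.

Let $u$ be any strongly singular solution and let $r_n\to0$. Apply Lemma \ref{blow} with $M_n=r_n^{-\beta}$ and $\delta=0$. Then $c_i=1$ if $\beta_i=\beta$, and $c_i=0$ otherwise. By Lemma \ref{upper}(i) and \eqref{axis}, the limit lies in $\F_c$ for small $c$. Thus $\bigcup_c\F_c$ consists of exactly one function $U$. It is invariant under dilations, so $U=|x|^{-\beta}\omega(x/|x|)$, and $\omega$ solves \eqref{sphere}. Conversely, every positive solution of \eqref{sphere} vanishing on $\partial S_+$ defines an element of some $\F_c$. This proves (i).

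By \eqref{quot},
\begin{equation}\label{strong}
|x|^{\beta+1}u(x)/\rho(x)\to\widehat U(\sigma)>0\quad\text{as }x\to0,\ x/|x|\to\sigma\in\overline{S_+}.
\end{equation}
This implies (ii). It also gives $u/P\to\infty$, so $u\ge u_\infty$ by \eqref{min}. Finally, \eqref{strong} gives $u/u_\infty\to1$ at $0$. Under \eqref{Lip}, Lemma \ref{comp} and \eqref{ratio} then yield $u\le u_\infty$.
\end{proof}

\section{Removability}

\begin{proof}[Proof of Theorem D]
By Lemma \ref{upper} with $\gamma=N-1$, every element of $\U$ has trace $k\delta_0$ for some $k\ge0$. It therefore suffices to show that $k=0$ for any solution $u$ with such a trace, since $0\le u\le kP$.

By (L1), $H\circ u\in L^1_\rho$ and $u=kP-\GG[H\circ u]$. Choose $i$ with $\kappa_i\le0$, and put $v_r=r^{N-1}u(r\,\cdot)$. As $r\to0$,
\[
\int_Qv_r^{p_i}|\nabla v_r|^{q_i}dx=r^{1-\kappa_i}\int_{rQ}u^{p_i}|\nabla u|^{q_i}dx\le\frac4{a_i}\int_{rQ}(H\circ u)\rho\,dx\to0 .
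\]
By Lemma \ref{tangent}, along a sequence $r\to0$ we have $v_r\to kP_0$ and $\nabla v_r\to k\nabla P_0$ a.e.\ in $Q$. Fatou's lemma gives $k^{m_i}\int_QP_0^{p_i}|\nabla P_0|^{q_i}dx=0$, so $k=0$.
\end{proof}

\appendix
\section{Non-uniqueness for small $q$}

Nothing above depends on this appendix. We say that $u\in\U$ has \emph{type} $k\in(0,\infty]$ if $u(te)/P_0(te)\to k$ as $t\to0$. By \eqref{weak} and \eqref{strong}, this means that $u$ has trace $k\delta_0$ if $k<\infty$, and that $u$ is strongly singular if $k=\infty$.

\begin{theorem}\label{counter}
Let $1<p<p_c$ and $0<k\le\infty$. There is a smooth bounded domain in which, for all small $q>0$, the equation $\Delta u=u^p|\nabla u|^q$ has at least two solutions of type $k$.
\end{theorem}

We first find a domain in which the solution for $q=0$ has a strict local minimum. We then show that uniqueness for small $q>0$ would exclude such a minimum.

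\begin{lemma}\label{domain}
In some smooth bounded domain, the solution of type $k$ of $\Delta u=u^p$ has a strict local minimum at an interior point.
\end{lemma}

\begin{proof}
Let $\Omega_0=B_1(e)$, $D=\Omega_0\setminus\overline{B_{1/2}(e)}$ and $\Sigma=\{|x'|=\frac14,\ x_N=1\}$. For $0<s<\frac14$ put $\Omega_s=\{x\in\Omega_0:\operatorname{dist}(x,\Sigma)>s\}$. Let $w_s$ and $w_D$ be the solutions of type $k$ in $\Omega_s$ and $D$. They are unique, hence radial in $x'$. The domains agree near $0$, so Lemma \ref{comp}, with \eqref{ratio} and \eqref{weak} or \eqref{strong}, gives $w_D\le w_s\le w_0$. Put $f_s(t)=w_s(te)$ for $0<t\le2$. Let $(\gamma,W)$ be $(N-1,kP_0)$ if $k<\infty$, and $(\beta,U)$ if $k=\infty$. We need three facts.

(a) \emph{The function $w_s$ depends continuously on $s\in[0,\frac14)$, in $C^2$ near each point $te$ with $0<t<2$, and in $C^1$ up to $2e$.} Indeed, let $s_n\to s$. By (R), $w_{s_n}$ has limit points, and each is a solution in $\Omega_s$ that vanishes on $\partial\Omega_s\setminus\{0\}$. For $s=0$ we use here that $\Sigma$ has zero capacity and so is removable for bounded solutions. A limit point lies between $w_D$ and $w_0$, so it has type $k$ and equals $w_s$.

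(b) \emph{We have $f_0'\le0$.} For $0<\ell<1$ the function $w_0(\ell x)$ is a supersolution in $\Omega_0$. In the ball, $\rho(\ell x)\ge\ell\rho(x)$. So \eqref{weak} or \eqref{strong} gives $\limsup_{x\to0}w_0(x)/w_0(\ell x)\le\ell^\gamma<1$. Hence $w_0(x)\le w_0(\ell x)$.

(c) \emph{For $s$ near $\frac14$ we have $f_s(1)<f_s(\frac74)$.} On one hand, $f_s(\frac74)\ge w_D(\frac74e)>0$. On the other, fix $y\in\Sigma$. Extended by zero, $w_s$ is subharmonic and uniformly bounded in $B_{1/2}(y)$, and it vanishes in $B_s(y)$. Since $|e-y|=\frac14$, comparison with a radial harmonic function gives $f_s(1)\to0$ as $s\to\frac14$.

The set of $s$ for which $f_s'$ is positive somewhere is therefore open and nonempty, and it does not contain $0$. Let $s_n$ in this set tend to its infimum $s_*$. Then $f_{s_*}'\le0$. Each $f_{s_n}$ is analytic in $(0,2)$ and tends to $\infty$ at $0$, so it has a strict local minimum at some $t_n\in(0,2)$. We may assume that $t_n\to t_*$.

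We have $t_*\ne2$, because $f_{s_*}'(2)<0$ by Hopf's lemma. If $t_*=0$, the bounds $w_D\le w_{s_n}\le w_0$ and interior estimates give $t_n^\gamma w_{s_n}(t_n\cdot)\to W$ in $C^1$ near $e$. This is incompatible with $f_{s_n}'(t_n)=0$, since $\partial_NW(e)=-\gamma W(e)\ne0$.

So $0<t_*<2$, and $f_{s_*}'$ attains its maximum $0$ at $t_*$. Thus $f_{s_*}''(t_*)=0$. By the equation and the symmetry, the Hessian of $w_{s_*}$ in $x'$ at $t_*e$ is $f_{s_*}(t_*)^p/(N-1)$ times the identity. By (a), for large $n$ the function $w_{s_n}$ is strictly convex in $x'$ in a fixed neighborhood of $t_*e$. Its gradient in $x'$ vanishes on the axis. Hence $t_ne$ is a strict local minimum point of $w_{s_n}$.
\end{proof}

\begin{lemma}\label{local}
Let $H=t^p|\xi|^q$ with $p>1$ and $\beta>N-1$, and suppose that $u$ is the only solution of type $k$. Let $B\Subset\Omega$ be a ball and let $0<\psi\in C^2(\overline B)$.

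(i) If $\psi$ is a supersolution and $\psi>u$ on $\partial B$, then $\psi\ge u$ in $B$.

(ii) If $\psi$ is a subsolution and $\psi<u$ on $\partial B$, then $\psi\le u$ in $B$.
\end{lemma}

\begin{proof}
We use the following theorem \cite{BMP}. Consider $-\Delta v+g(x,v,\nabla v)=0$ in a bounded domain, where $g$ is a Carath\'eodory function with $|g|\le C(|v|)(1+|\nabla v|^2)$. Let $\underline v\le\overline v$ be Lipschitz weak sub- and supersolutions with $\underline v\le0\le\overline v$ on the boundary. Then there is a solution in $H^1_0$ between them.

Extend $H$ by $0$ for $t<0$. In $B$ let $w=\min(u,\psi)$ in case (i) and $w=\max(u,\psi)$ in case (ii). Outside $B$ let $w=u$. Put $C=\max|u-w|$. By Kato's inequality and the monotonicity of $H$ in $t$, an ordered pair of sub- and supersolutions is given by $(u-C,w)$ in case (i) and by $(w,u+C)$ in case (ii).

Apply the theorem to $v-u$ in $\Omega\setminus\overline B_r$, for small $r$. We get a solution $v_r$ between the two functions, equal to $u$ on the boundary. It is nonnegative, because it is harmonic where it is negative. By (R), along a sequence $r\to0$ it converges to some $v\in\U$ between the same two functions. Since $|v-u|\le C$, this $v$ has type $k$. So $v=u$, which forces $w=u$.
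\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take the domain of Lemma \ref{domain}. For small $q$ we have $\beta>N-1$, so a solution of type $k$ exists. Suppose that it is unique along a sequence $q=q_n\downarrow0$, and call it $v_n$. Lemma \ref{upper}(i) holds with $\gamma=2/(p-1)$ and a constant independent of $n$. By (R), a subsequence converges to some $v$ in $C^1_{loc}(\overline\Omega\setminus\{0\})$, and weakly in $W^{2,s}_{loc}(\Omega)$ for all $s<\infty$.

Constants are solutions when $q>0$. So Lemma \ref{local}(ii) gives $v_n\ge\min_{\partial B}v_n$ in every ball $B\Subset\Omega$. Hence $v$ has no strict local minimum. To reach a contradiction, we show that $v$ is the solution of type $k$ of $\Delta v=v^p$.

\emph{Step 1: The equation.} We adapt the nondegeneracy argument for the obstacle problem \cite{Ca}. Let $v(y)>0$, and put
\[
a=\Big(\frac{v(y)}2\Big)^p,\qquad\nu_n=\frac{2-q_n}{1-q_n},\qquad A_n=\frac1{\nu_n}\Big(\frac a{\nu_n+N-2}\Big)^{\frac1{1-q_n}} .
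\]
For $v(y)/2\le b<v_n(y)$, the function $\psi=b+A_n|x-y|^{\nu_n}$ satisfies $\Delta\psi=a|\nabla\psi|^{q_n}$. It is thus a supersolution with $\psi(y)<v_n(y)$. By Lemma \ref{local}(i), it cannot exceed $v_n$ on all of $\partial B_r(y)$ when $r<\rho(y)$. Letting $b\uparrow v_n(y)$ and then $n\to\infty$, we obtain
\[
\max_{\partial B_r(y)}v\ge v(y)+\frac{ar^2}{2N}.
\]
But at almost every point of $\{\nabla v=0\}$, the function $v$ is twice differentiable with zero Hessian. Hence $\nabla v\ne0$ a.e.\ in $\{v>0\}$. It follows that $v_n^p|\nabla v_n|^{q_n}\to v^p$ a.e., and so $\Delta v=v^p$.

\emph{Step 2: The type.} Let $k<\infty$. The exponents and constants in \eqref{young} and \eqref{apriori} can be fixed for all large $n$. By Lemma \ref{compact}, $v_n\to v$ in $X$. Hence $v_n^p|\nabla v_n|^{q_n}\to v^p$ in $L^1_\rho$, and $v=kP-\GG[v^p]$.

Let $k=\infty$. The numbers $\varepsilon,\eta,T_0$ in Lemma \ref{lower} can be fixed for all large $n$. So \eqref{axis} passes to the limit, and $v$ has type $\infty$.
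\end{proof}

\end{document}
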